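\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,amsthm}

\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Li}{{\rm Lip}}
\newcommand{\Bes}{B^2_{\infty1}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Trace formulae and Bernstein's inequality]{The Koplienko--Neidhardt trace formulae\\ and Bernstein's inequality}
\author{Claude}
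\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller proved that the trace formulae of Koplienko and Neidhardt hold for all functions in the Besov class $\Bes$. We give a short proof. The Taylor remainder is the gradient of a bounded scalar function of the unperturbed operator, and Bernstein's inequality estimates this gradient in the trace norm. The argument is the same for unitary and for self-adjoint operators. It does not use the theorems of Koplienko and Neidhardt, which are reproved along the way.
\end{abstract}

\maketitle

\section{\bf Introduction}

The trace formula of Lifshitz \cite{L} and Krein \cite{Kr} expresses the trace of $\f(B)-\f(A)$ as the integral of $\f'$ against the spectral shift function. It requires the self-adjoint operators $A$ and $B$ to differ by an operator in the trace class $\bS_1$. If $K=B-A$ lies only in the Hilbert--Schmidt class $\bS_2$, one more term of the Taylor expansion has to be removed, which leaves the remainder
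\begin{equation}
\label{Rsa}
\cR\f=\f(B)-\f(A)-\frac{d}{ds}\f(A+sK)\Big|_{s=0}.
\end{equation}
Koplienko \cite{Ko} constructed a function $\eta\in L^1(\R)$ such that
\begin{equation}
\label{ktf}
\trace\cR\f=\int_\R\f''(x)\eta(x)\,dx
\end{equation}
for rational functions $\f$ bounded on $\R$.

Neidhardt \cite{N} treated unitary operators $U$ and $V=e^{\ii A}U$ with $A=A^*\in\bS_2$. In this setting the remainder is
\begin{equation}
\label{Ru}
\cR\f=\f(V)-\f(U)-\frac{d}{ds}\f\big(e^{\ii sA}U\big)\Big|_{s=0},
\end{equation}
and his formula, for sufficiently smooth $\f$ on the unit circle $\T$, reads
\begin{equation}
\label{ntf}
\trace\cR\f=\int_\T\f''\eta\,d\m .
\end{equation}
Here $\eta\in L^1(\T)$, $\m$ is normalized arc length, and a prime on a function of $e^{\ii\theta}$ means $d/d\theta$.

Peller \cite{Pe} showed that in both settings $\cR$ is a bounded operator from the Besov class $\Bes$ to $\bS_1$, and that \eqref{ktf} and \eqref{ntf} hold on the whole of this class. For the estimate, he decomposes the divided difference of $\f$ into products of a Lipschitz function of one variable and a bounded function of the other. The trace formulae are then derived from those of Koplienko and Neidhardt by approximation, which on the line takes several stages.

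The shortest earlier argument that we know is due to Frank and Pushnitski \cite[\S 2]{FP}. They obtain the trace norm estimate for self-adjoint operators by combining a resolvent estimate with Dyn'kin's description of Besov classes in terms of pseudoanalytic continuation. Their proof is written for compactly supported functions, and it does not address the trace formula or the unitary case. Classes larger than $\Bes$ are treated in \cite{CLSS} and \cite{CCGP1} by means of triple operator integrals and factorizations of the second divided difference. Other constructions of $\eta$, all by approximation of the operators, can be found in \cite{GPS}, \cite{CS}, and \cite{CDP}.

In this paper we prove Peller's theorems in full by a different method. In the self-adjoint case we consider the number
$$
\Lambda_A(f)=\int_0^1\trace\Big(K\big(f(A+sK)-f(A)\big)\Big)\,ds .
$$
Its modulus is at most $\frac12\|f'\|_\infty\|K\|_{\bS_2}^2$, whatever $A$ is, and its gradient with respect to $A$ is the remainder:
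$$
\frac{d}{dt}\Lambda_{A+tX}(f)\Big|_{t=0}=\trace(X\,\cR f).
$$
If $f$ is bounded and has exponential type at most $\s$, then the same is true of $t\mapsto\Lambda_{A+tX}(f)$ for $\|X\|\le1$. So Bernstein's inequality estimates $\|\cR f\|_{\bS_1}$, and the direction $X=I$ gives the trace formula.

Apart from textbook facts, we use only the Birman--Solomyak formula in $\bS_2$, which is also part of the background of \cite{Ko} and \cite{Pe}. We need no decomposition of divided differences, no pseudoanalytic continuation, and no previously known trace formula.

Two ingredients have appeared before. The quantity $\Lambda_A(f)$ and its bound are used for matrices in \cite{CS}, and estimates of this kind go back to Koplienko's construction of $\eta$ (see \cite[\S 5]{GPS}). The idea of viewing $f(A+tX)$ as a function of $t$ of exponential type is due to Aleksandrov and Peller \cite[\S 5]{AP}, who derived operator Bernstein inequalities from it. What appears to be new is to apply that idea to $\Lambda$, and so to turn an estimate of a trace into an estimate of a trace norm.

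The standard tools are recalled in \S 2. Unitary operators are treated in \S 3 and self-adjoint operators in \S 4.

\section{\bf Preliminaries}

We may assume that the Hilbert space is separable, since the perturbation lives on a separable reducing subspace. We say that functions converge {\it boundedly} if they converge pointwise and are uniformly bounded.

\medskip

{\bf Double operator integrals in $\bS_2$.} Let $M$ and $N$ be both unitary or both self-adjoint (possibly unbounded), with spectral measures $E_M$ and $E_N$. The projections $T\mapsto E_N(\Delta)TE_M(\Delta')$ generate a spectral measure on the Hilbert space $\bS_2$. Let $J_{N,M}(\psi)$ be the integral of a bounded Borel function $\psi(x,y)$ against it. Like any spectral integral, $J_{N,M}(\psi)$ is multiplicative in $\psi$, has norm at most $\sup|\psi|$, and tends strongly to $0$ when $\psi$ tends boundedly to $0$.

For a Lipschitz function $f$ put
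$$
\breve f(x,y)=\frac{f(x)-f(y)}{x-y},\qquad\|f\|_\Li=\sup_{x\ne y}|\breve f(x,y)|.
$$
Thus $\|f\|_\Li=\|f'\|_\infty$ on $\R$ and $\|f\|_\Li\le\frac\pi2\|f'\|_\infty$ on $\T$. The Birman--Solomyak formula (see \cite{BS}) states that if $N-M\in\bS_2$, then
\begin{equation}
\label{BS}
f(N)-f(M)=J_{N,M}(\breve f)(N-M),
\end{equation}
regardless of the values given to $\breve f$ on the diagonal. (For unbounded operators the left-hand side is extended by continuity from the domain of $M$.) Taking these values to be $0$, we see that
\begin{equation}
\label{lip}
\|f(N)-f(M)\|_{\bS_2}\le\|f\|_\Li\|N-M\|_{\bS_2},
\end{equation}
and, as is also noted in \cite{Pe}, that
\begin{equation}
\label{dom}
\|f_n(N)-f_n(M)\|_{\bS_2}\to0\quad\text{if $f_n\to0$ pointwise and }\sup_n\|f_n\|_\Li<\infty.
\end{equation}

If in addition $f\in C^1$, we extend $\breve f$ to the diagonal by continuity and write $D_M=J_{M,M}(\breve f)$. For a path $M_t$ of unitary or of self-adjoint operators we have the Daletskii--Krein formula, with both limits in $\bS_2$:
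\begin{equation}
\label{DK}
\lim_{t\to0}\frac{M_t-M}{t}=Y\quad\Longrightarrow\quad\lim_{t\to0}\frac{f(M_t)-f(M)}{t}=D_MY.
\end{equation}
The derivatives in \eqref{Rsa} and \eqref{Ru} are understood in this sense.

Formula \eqref{DK} is well known (cf.\ \cite{dPS}), and we recall the reason for completeness. By \eqref{BS}, it suffices that $J_{M_t,M}(\psi)\to J_{M,M}(\psi)$ strongly for bounded continuous $\psi$. This is clear for $\psi(x,y)=a(x)b(y)$ with $a$ and $b$ in $C_0$, the space of continuous functions vanishing at infinity. It follows for all $\psi\in C_0$ by uniform approximation. For general $\psi$, apply this to $\chi$ and $\psi\chi$ with $\chi\in C_0$, and note that the operators $J_{M,M}(\chi)T$ are dense in $\bS_2$.

Finally, $\breve f$ is symmetric, and the operators $XE_M(\Delta)YE_M(\Delta')$ and $YE_M(\Delta')XE_M(\Delta)$ have equal traces. Hence
\begin{equation}
\label{sym}
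\trace(X\,D_MY)=\trace(Y\,D_MX),\qquad X,\,Y\in\bS_2.
\end{equation}

\medskip

{\bf Functions of exponential type.} Let $\E_\s$ be the space of bounded functions on $\R$ that extend to entire functions of exponential type at most $\s$. By the Paley--Wiener--Schwartz theorem, these are the bounded continuous functions whose Fourier transform is supported in $[-\s,\s]$. They satisfy Bernstein's inequality
$$
\|g'\|_\infty\le\s\|g\|_\infty
$$
(see \cite[Ch.~3]{Ni} for both facts). Moreover,
\begin{equation}
\label{lim}
g_n\in\E_\s,\quad g_n\to g\ \text{boundedly}\quad\Longrightarrow\quad g\in\E_\s,\quad g_n'(0)\to g'(0).
\end{equation}
Indeed, the condition on the support passes to the limit. If $k$ is a Schwartz function with $\hat k=1$ near $[-\s,\s]$, then $g_n=g_n*k$, and so $g=g*k$ and $g_n'=g_n*k'\to g*k'=g'$ pointwise.

\medskip

{\bf Besov classes.} Fix a smooth even function $v$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Define $V_n$ by $\hat V_n(\xi)=v(2^{-n}\xi)$, $n\in\Z$. For a function $\f$ on $\R$ with $\f''\in L^\infty$, put $\f_n=\f*(V_n-V_{n-1})$. Then $\f\in\Bes(\R)$ means that
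$$
\|\f\|_{\Bes}=\|\f''\|_\infty+\sum_{n\in\Z}4^n\|\f_n\|_\infty<\infty.
$$
This is the class used in \cite{Pe}, with an equivalent seminorm. Since $\f_n\in\E_{2^{n+1}}$, the series $\sum\f_n''$ converges uniformly. It differs from $\f''$ by a bounded function whose Fourier transform is supported at $0$, that is, by a constant:
\begin{equation}
\label{c}
\f''=2c_\f+\sum_{n\in\Z}\f_n'',\qquad|c_\f|\le\const\|\f\|_{\Bes}.
\end{equation}

A function $\f$ on $\T$ belongs to $\Bes(\T)$ if $\theta\mapsto\f(e^{\ii\theta})$ belongs to $\Bes(\R)$. In this case $\f_n$ is a trigonometric polynomial of degree at most $2^{n+1}$, and $\f=\hat\f(0)+\sum_{n\ge0}\f_n$ with convergence in $C^2(\T)$.

\section{\bf The case of unitary operators}

Let $U$ be unitary and let $A=A^*\in\bS_2$. Put $U_s=e^{\ii sA}U$ and $V=U_1$, and define $\cR$ by \eqref{Ru}. Every unitary $V$ with $V-U\in\bS_2$ has this form with $\|A\|\le\pi$, and then $\|A\|_{\bS_2}\le\frac\pi2\|V-U\|_{\bS_2}$.

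\begin{thm}
\label{mainu}
There is a function $\eta\in L^1(\T)$ such that for every $\f\in\Bes(\T)$ the operator $\cR\f$ belongs to $\bS_1$,
$$
\|\cR\f\|_{\bS_1}\le\const\|\f\|_{\Bes}\|A\|_{\bS_2}^2,
$$
and formula \eqref{ntf} holds.
\end{thm}

Testing \eqref{ntf} on the powers $\z^n$ shows that $\eta$ is Neidhardt's function up to an additive constant, which does not affect the integral. Thus we recover Theorems 3.1 and 3.3 of \cite{Pe}. (In the preprint version of the former, the square on $\|V-U\|_{\bS_2}$ is omitted. Orthogonal sums show that it is needed.)

For a unitary operator $W$ and a Lipschitz function $f$ on $\T$, put
$$
\Lambda_W(f)=\int_0^1\trace\Big(A\big(f(e^{\ii sA}W)-f(W)\big)\Big)\,ds.
$$
We have $\|e^{\ii sA}-I\|_{\bS_2}\le|s|\,\|A\|_{\bS_2}$. So by \eqref{lip} the integrand is continuous, and
\begin{equation}
\label{bu}
|\Lambda_W(f)|\le\tfrac12\|f\|_\Li\|A\|_{\bS_2}^2\quad\text{for all }W.
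\end{equation}
We need two more properties of $\Lambda$.

\begin{lem}
\label{lu}
{\rm(a)} There is a function $\eta\in L^1(\T)$ such that $\Lambda_U(f)=\int_\T f'\eta\,d\m$ for all Lipschitz functions $f$.

{\rm(b)} If $f\in C^1(\T)$ and $X=X^*\in\bS_2$, then
$$
\frac{d}{dt}\Lambda_{Ue^{\ii tX}}(f)\Big|_{t=0}=\trace(X\,\cR f).
$$
\end{lem}

\Pf (a) For $h\in L^\infty(\T)$ put $\ell(h)=\Lambda_U(f)$, where $f'=h-\hat h(0)$ and $f(1)=0$. If $h_n\to0$ boundedly, then the corresponding $f_n$ tend to $0$ pointwise and have bounded Lipschitz seminorms. Hence $\ell(h_n)\to0$ by \eqref{dom} and dominated convergence in $s$. So $\Delta\mapsto\ell(\chi_\Delta)$ is a complex measure that vanishes on null sets. Let $\eta$ be its density. Then $\ell(h)=\int h\eta\,d\m$ for simple functions $h$, and therefore for all $h\in L^\infty$. Since $\Lambda_U$ vanishes on constants, (a) follows.

(b) By \eqref{DK}, the derivative of $f(U_se^{\ii tX})$ at $t=0$ is $D_{U_s}(\ii U_sX)$, and the derivative of $f(U_s)$ in $s$ is $D_{U_s}(\ii AU_s)=\ii(D_{U_s}A)U_s$. By \eqref{sym},
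$$
\trace\big(A\,D_{U_s}(\ii U_sX)\big)=\trace\big(\ii U_sX\,D_{U_s}A\big)
=\trace\Big(X\frac{d}{ds}f(U_s)\Big).
$$
Subtract the same equality for $s=0$ and integrate over $[0,1]$. The left-hand side becomes the required derivative, because the difference quotients in $t$ are uniformly bounded by \eqref{lip}. The right-hand side becomes $\trace(X\,\cR f)$, because the function $s\mapsto\trace\big(X(f(U_s)-f(U))\big)$ is Lipschitz. $\bl$

\medskip

The main step is the following special case of Theorem \ref{mainu}, with the function $\eta$ just constructed.

\begin{thm}
\label{pol}
If $f$ is a trigonometric polynomial of degree at most $\s$, then $\cR f\in\bS_1$,
$$
\|\cR f\|_{\bS_1}\le\frac\pi2\,\s^2\|f\|_\infty\|A\|_{\bS_2}^2,\qquad\text{and}\qquad
\trace\cR f=\int_\T f''\eta\,d\m.
$$
\end{thm}

\Pf For a self-adjoint contraction $X$ put $g_X(t)=\Lambda_{Ue^{\ii tX}}(f)$, $t\in\R$. By \eqref{bu} and Bernstein's inequality for $f$,
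$$
\|g_X\|_\infty\le\frac\pi4\,\s\|f\|_\infty\|A\|_{\bS_2}^2.
$$
We claim that $g_X\in\E_\s$. If $\{e_j\}$ is an orthonormal basis with $Ae_j=a_je_j$, then
\begin{equation}
\label{ser}
g_X(t)=\sum_ja_j\int_0^1\Big(\big(f(U_se^{\ii tX})-f(Ue^{\ii tX})\big)e_j,e_j\Big)\,ds.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{lip}, the series converges uniformly in $t$ and $X$. The operator $f(U_se^{\ii tX})$ is a linear combination of products of constant operators and at most $\s$ factors $e^{\pm\ii tX}$, so its matrix entries belong to $\E_\s$. The claim follows from \eqref{lim}, applied to Riemann sums and then to partial sums.

Now Lemma \ref{lu}(b) and Bernstein's inequality for $g_X$ give
$$
|\trace(X\,\cR f)|=|g_X'(0)|\le\frac\pi4\,\s^2\|f\|_\infty\|A\|_{\bS_2}^2
$$
for every self-adjoint contraction $X$ of finite rank. Hence the right-hand side bounds the trace norms of the real and imaginary parts of $\cR f$. This proves the estimate.

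To find the trace, take finite rank orthogonal projections $P_n$ that tend strongly to $I$. Then $f(U_se^{\ii tP_n})\to f(e^{\ii t}U_s)$ strongly, and so by \eqref{ser}, $g_{P_n}\to g_I$ boundedly. Lemma \ref{lu}(a), applied to $\z\mapsto f(e^{\ii t}\z)$, shows that
$$
g_I(t)=\int_\T f'(e^{\ii t}\z)\eta(\z)\,d\m(\z).
$$
Therefore, by \eqref{lim},
$$
\trace\cR f=\lim_{n\to\infty}\trace(P_n\cR f)=\lim_{n\to\infty}g_{P_n}'(0)=g_I'(0)=\int_\T f''\eta\,d\m.\quad\bl
$$

\medskip

{\bf Proof of Theorem \ref{mainu}.} By \eqref{lip}, $\cR$ is continuous from $C^1(\T)$ to $\bS_2$, so $\cR\f=\sum_{n\ge0}\cR\f_n$. Apply Theorem \ref{pol} to each $\f_n$ with $\s=2^{n+1}$, and sum over $n$. $\bl$

\section{\bf The case of self-adjoint operators}

Now let $A$ be an arbitrary self-adjoint operator and let $K=K^*\in\bS_2$. Put $A_s=A+sK$ and $B=A_1$. Formula \eqref{Rsa} defines an operator $\cR\f\in\bS_2$ for every Lipschitz function $\f$ in $C^1(\R)$. The class $\Bes(\R)$ also contains functions that are not Lipschitz, such as $x^2$, and so the statement involves an extension.

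\begin{thm}
\label{mainsa}
The map $\cR$ sends $\Bes(\R)\cap\Li$ into $\bS_1$. It extends from this space to a linear map $\cR:\Bes(\R)\to\bS_1$ that sends $x^2$ to $K^2$ and satisfies
$$
\|\cR\f\|_{\bS_1}\le\const\|\f\|_{\Bes}\|K\|_{\bS_2}^2.
$$
There is a function $\eta\in L^1(\R)$ such that \eqref{ktf} holds for all $\f\in\Bes(\R)$.
\end{thm}

Formula \eqref{ktf} for the functions $(x-z)^{-1}$, $z\notin\R$, determines the Cauchy transform of $\eta$, so $\eta$ is Koplienko's function. Thus we recover Theorems 4.3, 4.5, and 4.6 of \cite{Pe}.

For a self-adjoint operator $M$ and a Lipschitz function $f$ on $\R$, put
$$
\Lambda_M(f)=\int_0^1\trace\Big(K\big(f(M+sK)-f(M)\big)\Big)\,ds.
$$
By \eqref{lip},
\begin{equation}
\label{bsa}
|\Lambda_M(f)|\le\tfrac12\|f'\|_\infty\|K\|_{\bS_2}^2\quad\text{for all }M.
\end{equation}
The first two parts of the next lemma correspond to Lemma \ref{lu}. The third, whose counterpart on the circle was evident, is the observation of Aleksandrov and Peller mentioned in \S 1.

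\begin{lem}
\label{lsa}
{\rm(a)} There is a function $\eta\in L^1(\R)$ such that $\Lambda_A(f)=\int_\R f'\eta\,dx$ for all Lipschitz functions $f$. In particular, $\trace K^2=2\int_\R\eta\,dx$.

{\rm(b)} If $f\in C^1(\R)\cap\Li$ and $X=X^*\in\bS_2$, then
$$
\frac{d}{dt}\Lambda_{A+tX}(f)\Big|_{t=0}=\trace(X\,\cR f).
$$

{\rm(c)} If $f\in\E_\s$, $M$ is self-adjoint, and $X$ is a self-adjoint contraction, then the function $t\mapsto\big(f(M+tX)e,e\big)$ belongs to $\E_\s$ for every unit vector $e$.
\end{lem}

\Pf (a) For $h\in L^\infty(\R)$ put $\ell(h)=\Lambda_A(f)$, where $f(x)=\int_0^xh$. By \eqref{dom}, $\ell$ is continuous under bounded convergence, so it has a density $\eta\in L^1(\R)$ as in Lemma \ref{lu}. The last assertion is the case $f(x)=x$.

(b) By \eqref{DK} and \eqref{sym}, with the same use of \eqref{lip} as in Lemma \ref{lu}, the derivative equals
$$
\int_0^1\trace\big(K(D_{A_s}X-D_AX)\big)\,ds
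=\int_0^1\trace\big(X(D_{A_s}K-D_AK)\big)\,ds=\trace(X\,\cR f).
$$

(c) Iterating Duhamel's formula gives the Dyson series $e^{\ii\lambda(M+tX)}=\sum_{k\ge0}C_k(\lambda)t^k$, in which $\|C_k(\lambda)\|\le|\lambda|^k/k!$. The function $f_\e(x)=f(x)\frac{\sin\e x}{\e x}$ lies in $L^2\cap\E_{\s+\e}$, and so
$$
f_\e(x)=\int_{|\lambda|\le\s+\e}e^{\ii\lambda x}h_\e(\lambda)\,d\lambda
$$
with an integrable function $h_\e$. Hence $\big(f_\e(M+tX)e,e\big)$ is a function of $t$ of exponential type at most $\s+\e$. On $\R$ it is bounded by $\|f\|_\infty$, and it tends to $\big(f(M+tX)e,e\big)$ as $\e\to0$. By \eqref{lim}, the limit lies in $\bigcap_{\e>0}\E_{\s+\e}=\E_\s$. $\bl$

\begin{thm}
\label{exp}
If $f\in\E_\s$, then $\cR f\in\bS_1$,
$$
\|\cR f\|_{\bS_1}\le\s^2\|f\|_\infty\|K\|_{\bS_2}^2,\qquad\text{and}\qquad
\trace\cR f=\int_\R f''\eta\,dx.
$$
\end{thm}

\Pf We repeat the proof of Theorem \ref{pol}. Let $\{e_j\}$ be an orthonormal basis with $Ke_j=k_je_j$. For a self-adjoint contraction $X$ put
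$$
g_X(t)=\Lambda_{A+tX}(f)=\sum_jk_j\int_0^1\Big(\big(f(A_s+tX)-f(A+tX)\big)e_j,e_j\Big)\,ds.
$$
The series converges uniformly in $t$ and $X$, so $g_X\in\E_\s$ by Lemma \ref{lsa}(c) and \eqref{lim}. If $X$ has finite rank, then Lemma \ref{lsa}(b), \eqref{bsa}, and Bernstein's inequality give
\begin{equation}
\label{half}
|\trace(X\,\cR f)|=|g_X'(0)|\le\tfrac12\s^2\|f\|_\infty\|K\|_{\bS_2}^2,
\end{equation}
and the estimate follows.

Let $P_n\to I$ be as before. By the resolvent identity, $A_s+tP_n\to A_s+tI$ in the strong resolvent sense. Hence $f(A_s+tP_n)\to f(A_s+tI)$ strongly \cite[Theorem VIII.20]{RS}, and $g_{P_n}\to g_I$ boundedly. By Lemma \ref{lsa}(a), $g_I(t)=\int_\R f'(x+t)\eta(x)\,dx$. Therefore
$$
\trace\cR f=\lim_{n\to\infty}g_{P_n}'(0)=g_I'(0)=\int_\R f''\eta\,dx.\quad\bl
$$

\medskip

{\bf Proof of Theorem \ref{mainsa}.} For $\f\in\Bes(\R)$ take $c_\f$ from \eqref{c} and put
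$$
\widetilde\cR\f=c_\f K^2+\sum_{n\in\Z}\cR\f_n.
$$
By Theorem \ref{exp}, the series converges absolutely in $\bS_1$ and $\widetilde\cR$ satisfies the required estimate. The map $\widetilde\cR$ is linear, it sends $x^2$ to $K^2$, and
$$
\trace\widetilde\cR\f=\int_\R\Big(2c_\f+\sum_{n\in\Z}\f_n''\Big)\eta\,dx=\int_\R\f''\eta\,dx.
$$

It remains to check that $\widetilde\cR\f=\cR\f$ if $\f$ is Lipschitz. In this case the functions
$$
\psi_k=\f-\sum_{|n|\le k}\f_n=\f-\f*V_k+\f*V_{-k-1}
$$
have uniformly bounded derivatives, because all the $V_n$ have the same $L^1$ norm. By \eqref{c}, $\psi_k'(x)-\psi_k'(0)\to2c_\f x$ locally uniformly. Hence $c_\f=0$, and $\breve\psi_k-\psi_k'(0)\to0$ boundedly on $\R^2$. By \eqref{BS} and \eqref{DK},
$$
\cR\f-\sum_{|n|\le k}\cR\f_n=J_{B,A}(\breve\psi_k)K-J_{A,A}(\breve\psi_k)K.
$$
The right-hand side does not change if we subtract the constant $\psi_k'(0)$ from $\breve\psi_k$. So it tends to $0$ in $\bS_2$. $\bl$

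\medskip

{\bf Remark.} If $f\in\E_\s$ is real, then $\cR f$ is self-adjoint, and \eqref{half} gives
\begin{equation}
\label{sharp}
\|\cR f\|_{\bS_1}\le\tfrac12\s^2\|f\|_\infty\|K\|_{\bS_2}^2.
\end{equation}
The constant $\frac12$ is best possible already in dimension one: take $f(x)=\cos\s x$ and $A=0$, and let $K\to0$.

\section{\bf Open problems}

It was asked in \cite{Pe} whether $\cR\f\in\bS_1$ for every function with a bounded continuous second derivative. The answer is negative in both settings, see \cite{CLPST1} and \cite{CLPST2}. We mention two remaining questions. The first is recorded as open in \cite{CCGP2}, and the second is suggested by our proof.

\medskip

{\bf Problem 1.} Describe the largest class of functions $\f$ for which \eqref{ktf} holds for all $A$ and $K$.

\medskip

{\bf Problem 2.} Does \eqref{sharp} hold for complex-valued $f\in\E_\s$? By Theorem \ref{exp}, the best constant lies between $\frac12$ and $1$.

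\begin{thebibliography}{CLPST2}

\bibitem[AP]{AP} {\sc A.B. Aleksandrov} and {\sc V.V. Peller}, {\em Functions of perturbed unbounded self-adjoint operators. Operator Bernstein type inequalities}, Indiana Univ. Math. J. {\bf59} (2010), 1451--1490; arXiv:1003.3982.

\bibitem[BS]{BS} {\sc M.S. Birman} and {\sc M.Z. Solomyak}, {\em Double operator integrals in a Hilbert space}, Integral Equations Operator Theory {\bf47} (2003), 131--168.

\bibitem[CCGP1]{CCGP1} {\sc A. Chattopadhyay, C. Coine, S. Giri}, and {\sc C. Pradhan}, {\em Trace formulas for $\mathcal S^p$-perturbations and extension of Koplienko--Neidhardt trace formulas}, arXiv:2411.16426.

\bibitem[CCGP2]{CCGP2} {\sc A. Chattopadhyay, C. Coine, S. Giri}, and {\sc C. Pradhan}, {\em Noncommutative $L_p$-differentiability and trace formulae}, arXiv:2602.10694.

\bibitem[CDP]{CDP} {\sc A. Chattopadhyay, S. Das}, and {\sc C. Pradhan}, {\em Koplienko--Neidhardt trace formula for unitaries -- a new proof}, arXiv:2010.04039.

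\bibitem[CS]{CS} {\sc A. Chattopadhyay} and {\sc K.B. Sinha}, {\em Koplienko trace formula}, Integral Equations Operator Theory {\bf73} (2012), 573--587; arXiv:1204.0167.

\bibitem[CLPST1]{CLPST1} {\sc C. Coine, C. Le Merdy, D. Potapov, F. Sukochev}, and {\sc A. Tomskova}, {\em Resolution of Peller's problem concerning Koplienko--Neidhardt trace formulae}, Proc. London Math. Soc. {\bf113} (2016), 113--139.

\bibitem[CLPST2]{CLPST2} {\sc C. Coine, C. Le Merdy, D. Potapov, F. Sukochev}, and {\sc A. Tomskova}, {\em Peller's problem concerning Koplienko--Neidhardt trace formulae: the unitary case}, J. Funct. Anal. {\bf271} (2016), 1747--1763; arXiv:1509.00616.

\bibitem[CLSS]{CLSS} {\sc C. Coine, C. Le Merdy, A. Skripka}, and {\sc F. Sukochev}, {\em Higher order $\mathcal S^2$-differentiability and application to Koplienko trace formula}, J. Funct. Anal. {\bf276} (2019), 3170--3204; arXiv:1712.10289.

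\bibitem[FP]{FP} {\sc R.L. Frank} and {\sc A. Pushnitski}, {\em Trace class conditions for functions of Schr\"odinger operators}, Comm. Math. Phys. {\bf335} (2015), 477--496; arXiv:1402.0763.

\bibitem[GPS]{GPS} {\sc F. Gesztesy, A. Pushnitski}, and {\sc B. Simon}, {\em On the Koplienko spectral shift function, I. Basics}, Zh. Mat. Fiz. Anal. Geom. {\bf4} (2008), 63--107; arXiv:0705.3629.

\bibitem[Ko]{Ko} {\sc L.S. Koplienko}, {\em The trace formula for perturbations of nonnuclear type}, Sibirsk. Mat. Zh. {\bf25:5} (1984), 62--71 (Russian). English transl.: Sib. Math. J. {\bf25} (1984), 735--743.

\bibitem[Kr]{Kr} {\sc M.G. Krein}, {\em On a trace formula in perturbation theory}, Mat. Sbornik {\bf33} (1953), 597--626 (Russian).

\bibitem[L]{L} {\sc I.M. Lifshitz}, {\em On a problem in perturbation theory connected with quantum statistics}, Uspekhi Mat. Nauk {\bf7} (1952), 171--180 (Russian).

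\bibitem[N]{N} {\sc H. Neidhardt}, {\em Spectral shift function and Hilbert--Schmidt perturbation: extensions of some work of L.S. Koplienko}, Math. Nachr. {\bf138} (1988), 7--25.

\bibitem[Ni]{Ni} {\sc S.M. Nikol'skii}, {\em Approximation of functions of several variables and imbedding theorems}, Springer-Verlag, Berlin, 1975.

\bibitem[dPS]{dPS} {\sc B. de Pagter} and {\sc F.A. Sukochev}, {\em Differentiation of operator functions in non-commutative $L_p$-spaces}, J. Funct. Anal. {\bf212} (2004), 28--75.

\bibitem[Pe]{Pe} {\sc V.V. Peller}, {\em An extension of the Koplienko--Neidhardt trace formulae}, J. Funct. Anal. {\bf221} (2005), 456--481; arXiv:math/0403327. Theorem numbers refer to the preprint.

\bibitem[RS]{RS} {\sc M. Reed} and {\sc B. Simon}, {\em Methods of modern mathematical physics. I. Functional analysis}, Academic Press, New York, 1980.

\end{thebibliography}

\end{document}
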